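\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Fid}{F_{\mathrm{id}}}
\newcommand{\Fcl}{F_{\mathrm{cl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restatedA}{Theorem \ref{thm:lower}, Part 1 (Restated)}
\newtheorem*{restatedB}{Theorem \ref{thm:lower}, Part 2 (Restated)}

\begin{document}

\title{Tight Bounds for Testing Distributions with Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution tester reads independent samples from a domain of size $n$ and decides whether two distributions are equal or $\eps$-far apart. We consider testers that see each of their $t$ samples once and have limited memory. Diakonikolas, Gouleakis, Kane and Rao (2019) found the memory needed for testing uniformity in part of the parameter range, and left polynomial gaps elsewhere and for testing closeness.

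We determine the memory needed for both problems, for every $t$ above a constant times the optimal sample size. For $t\le n$ it is $\Theta\big(\frac{n}{t\eps^4}\log\frac{2n}{t}\big)$ bits for uniformity and $\Theta\big(\frac{n^2}{t^2\eps^4}\big)$ bits for closeness. For $t\ge n$ it is $\Theta\big(\frac{n^2}{t^2\eps^4}\log\frac{2t}{n}\big)$ bits for both. The testers use an additional $O(\log(n/\eps))$ bits for counters and hash functions. The lower bounds use an encoding argument, loosely analogous to that of Naor and Yogev for sliding Bloom filters.
\end{abstract}

\section{Introduction}

Given a stream of independent samples, we would like to know whether their source is uniform, or whether it agrees with a second source. The evidence for either question lies in the elements that appear more than once. To notice a repetition an algorithm has to remember the earlier occurrence, so a smaller memory must be paid for with more samples. This paper determines the rate of exchange.

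Without a memory limit the answers are known. Testing uniformity takes $\Theta(\sqrt n/\eps^2)$ samples \cite{Pan08}. Testing closeness of two unknown distributions takes $\Theta(\sqrt n/\eps^2+n^{2/3}/\eps^{4/3})$ samples \cite{CDVV14}. The optimal testers keep a histogram of everything they see, which may be impossible for a device that monitors traffic or checks a source of randomness.

A natural tester with $S$ bits stores the first $S/\log n$ samples and counts how often later samples hit them. For uniformity this leads to about $n\log n/(S\eps^4)$ samples \cite{DGKR19}. It has three shortcomings.
\begin{itemize}
\item It spends $\log n$ bits on a sample, although it is free to choose which samples to keep.
\item When the stream is longer than $n$, it is better to follow a few elements for a long time than to remember single occurrences.
\item For closeness, repetitions of heavy elements can drown the signal.
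\end{itemize}
We give a tester that addresses all three, and we prove that no tester does better.

\subsection{Problem Definition}

Let $p$ and $q$ be distributions on $[n]$, and let $\TV(p,q)=\frac12\|p-q\|_1$. A \emph{tester} reads $t$ independent samples, one at a time, and must satisfy two conditions:
\begin{enumerate}
\item If $p=q$, it accepts with probability at least $2/3$.
\item If $\TV(p,q)\ge\eps$, it rejects with probability at least $2/3$.
\end{enumerate}
In \emph{identity testing}, $q$ is part of the tester's program and the samples come from $p$. \emph{Uniformity testing} is the case where $q$ is uniform. In \emph{closeness testing} both distributions are unknown, and at each step the tester chooses which one to sample.

The \emph{memory} $S$ of a tester is the largest number of bits it carries from one sample to the next. Computation within a step is not charged. Our testers pay for their counters and for all the randomness they keep. Our lower bounds hold even if the tester has a free clock and free access to a random string.

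We write $\log$ for the binary logarithm. The divergence $\KL$ and the mutual information $I$ are measured in nats. All hidden constants are absolute.

\subsection{Our Contributions}

Let $\lambda=t/n$ be the number of samples per element of the domain, and define
\[
\Fid(\lambda)=\frac{\log(2+\lambda+1/\lambda)}{\lambda\cdot\max\{1,\lambda\}},
\qquad
\Fcl(\lambda)=\frac{\log(2+\lambda)}{\lambda^2}.
\]
Multiplying $\lambda$ by a constant changes each function by at most a constant factor. For $\lambda=\Omega(1)$ the two functions have the same order. Our first result is a construction.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that the following holds for all $n\ge2$ and $\eps\in(0,1)$.
\begin{enumerate}
\item If $t\ge C\sqrt n/\eps^2$, then for every $q$ there is an identity tester with $t$ samples and memory $O\big(\Fid(\lambda)/\eps^4+\log(n/\eps)\big)$.
\item If $t\ge C(\sqrt n/\eps^2+n^{2/3}/\eps^{4/3})$, then there is a closeness tester with $t$ samples and memory $O\big(\Fcl(\lambda)/\eps^4+\log(n/\eps)\big)$.
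\end{enumerate}
\end{theorem}

Up to the constant $C$, the conditions on $t$ are needed even with unlimited memory. Our second and main result is a matching lower bound.

\begin{theorem}\label{thm:lower}
There are constants $n_0$ and $\eps_0>0$ such that the following holds for all $n\ge n_0$, $\eps\le\eps_0$ and $t\ge1$.
\begin{enumerate}
\item Every uniformity tester with $t$ samples has memory $\Omega(\Fid(\lambda)/\eps^4)$.
\item Every closeness tester with $t$ samples has memory $\Omega(\Fcl(\lambda)/\eps^4)$.
\end{enumerate}
\end{theorem}

Solving for $t$, and adding the lower bounds for unlimited memory, gives the sample complexity.

\begin{corollary}\label{cor:samples}
Let $n\ge n_0$ and $\eps\le\eps_0$. Let $S$ be at least a large enough constant times $\log(n/\eps)$, and put $x=S\eps^4$. With $S$ bits of memory, the optimal number of samples is
\begin{align*}
&\Theta\Big(\frac{\sqrt n}{\eps^2}+n\,\frac{\log(2x)}{x}\Big)
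&&\text{for uniformity, if }x\ge1,\\
&\Theta\Big(\frac{\sqrt n}{\eps^2}+n\sqrt{\frac{\log(2/x)}{x}}\,\Big)
&&\text{for uniformity, if }x\le1,\\
&\Theta\Big(\frac{\sqrt n}{\eps^2}+\frac{n^{2/3}}{\eps^{4/3}}+n\sqrt{\frac{\log(2+1/x)}{x}}\,\Big)
&&\text{for closeness.}
\end{align*}
\end{corollary}

Thus the two problems behave alike up to $S=\eps^{-4}$ and separate beyond it. For example, take constant $\eps$ and $S=\sqrt n$. Then uniformity needs $\Theta(\sqrt n\log n)$ samples and closeness needs $\Theta(n^{3/4})$. The best earlier lower bound for closeness that we know of in this case is $\Omega(n^{2/3})$, which does not use the memory limit at all.

Our approach shares a viewpoint with the analysis of sliding Bloom filters by Naor and Yogev \cite{NY13}. They view the memory as an encoding of which elements arrived and when. Every element that the memory still singles out shortens the description of the stream, and so must be paid for in bits. They add up the times for which the elements linger and exchange the order of summation, which shows that a single state pays for many elements at once. Their matching construction keeps hash values in a succinct dictionary.

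A tester answers no membership queries, so we need another notion of what it remembers. We use the conditional expectation of a signed histogram of the past, given the state. An encoding argument bounds the moderate entries of this vector and yields the factor $\log(1/\lambda)$. Summing over the times at which an element is remembered shows that the large entries contribute little. Dividing the past into generations by age, and charging all generations to one state, yields the factor $\log\lambda$. For closeness we apply the encoding argument to an instance in which the tester cannot tell whether a remembered element is heavy or light.

\subsection{Related Work and Background}

Testing by counting collisions goes back to Goldreich and Ron \cite{GR00} and Batu et al.~\cite{BFR13}. The closest work to ours is that of Diakonikolas, Gouleakis, Kane and Rao \cite{DGKR19}, who studied the present model. For uniformity they gave a tester with $tS=O(n\log n/\eps^4)$ in a range of parameters. They proved $tS=\Omega(n/\eps^2)$ in general, and $tS=\Omega(n\log n/\eps^4)$ when $t<n^{0.9}$ and $S\ge t^2/n^{0.9}$. For closeness they gave a tester with $t=O(n\sqrt{\log n}/(\eps^2\sqrt S))$, again in a range of parameters, and no matching lower bound. Canonne and Yang \cite{CY24} gave simpler testers with these trade-offs in a wider range. To our knowledge the remaining gaps have stayed open.

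Berg, Ordentlich and Shayevitz \cite{BOS22} studied uniformity testers with no clock and unboundedly many samples. They showed that $\Omega(n+1/\eps)$ states are needed. This indicates that the additive term in Theorem~\ref{thm:upper} is unavoidable when the clock is charged. We do not use their result.

Several tools that we use are known. Replacing elements by short hash values is due to Carter et al.~\cite{CFG78}. Its effect on total variation is the domain compression of Acharya, Canonne and Tyagi \cite{ACT20}, which is also used in \cite{CY24}. The random sign test is from \cite{AMS99}. Our hard instances are variants of Paninski's paired distributions \cite{Pan08} and of the heavy and light distributions of \cite{BFR13,CDVV14,DK16}. Bounding the information gained one sample at a time is standard in this model; see \cite{DGKR19,SOS20}.

The quantity by which we charge a generation is a block form of the information measure of Braverman, Garg and Woodruff \cite{BGW20}. They used many time scales to prove a logarithmic lower bound for the coin problem. The passage from a posterior mean to a score function is Stein's integration by parts. Score functions were used for lower bounds under communication constraints in \cite{BHO20}.

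\section{The Construction of a Succinct Tester}

The tester watches a small random subset of the domain, stores the samples that land there in a dictionary, and hands them to an ordinary tester. We recall the ordinary testers in Section~\ref{sec:dict}, describe the reduction in Section~\ref{sec:subset} and choose its parameter in Section~\ref{sec:choose}. Closeness with $t<n$ needs one more hashing step, given in Section~\ref{sec:finger}.

It is enough to use $O(t)$ samples. The theorem then follows by running the construction with $t/C$ in place of $t$.

\subsection{Testing from a Dictionary}\label{sec:dict}

\begin{fact}[\cite{VV17,DK16,CDVV14}]\label{fact:testers}
On a domain of size $B$, with distance parameter $\alpha$ and error probability $1/1000$, identity to any known distribution can be tested with $O(\sqrt B/\alpha^2)$ samples. Closeness can be tested with $O(\sqrt B/\alpha^2+B^{2/3}/\alpha^{4/3})$ samples from each distribution.
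\end{fact}

The order of independent samples carries no information, so these testers need only the multiset of samples from each source. A multiset of at most $m$ elements of $[B]$ can be stored in $\lceil\log\binom{B+m}{m}\rceil$ bits, and
\begin{equation}\label{eq:multiset}
\log\binom{B+m}{m}\le\min\Big\{m\log\big(e(1+B/m)\big),\ B\log\big(e(1+m/B)\big)\Big\}.
\end{equation}

Call a procedure a \emph{weak tester} if it rejects with probability at most $1/100$ when $p=q$, and with probability at least $1/15$ when $\TV(p,q)\ge\eps$. Running it a constant number of times and counting the rejections gives a tester with any desired constant error. The runs reuse the same memory.

We will use \emph{random signs} $\sigma(y)\in\{\pm1\}$ that are uniform and $4$-wise independent. They have a seed of $O(\log n)$ bits. For every vector $d$,
\begin{equation}\label{eq:signs}
\E\langle\sigma,d\rangle^2=\|d\|_2^2,\qquad \E\langle\sigma,d\rangle^4\le3\|d\|_2^4 .
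\end{equation}

\subsection{Watching a Random Subset}\label{sec:subset}

Pad the domain to size $N$, where $N$ is a power of two and $n\le N<2n$.

\begin{lemma}\label{lem:subset}
Let $B\le N$ be a power of two and let $r=N/B$. Let $m$ be the sample size in Fact~\ref{fact:testers}, for identity or for closeness, with $\alpha=\eps/20000$. Then the same problem on $[n]$ has a tester with $O(r(m+\eps^{-2}))$ samples and memory $O\big(\log\binom{B+m}{m}+\log(n/\eps)\big)$.
\end{lemma}

\begin{proof}
Replace each sample, with probability $1/2$, by a uniform element of $[N]$. From now on $p$ and $q$ denote the resulting distributions, and $d=p-q$. Either $d=0$ or $\|d\|_1\ge\eps$. In identity testing we generate the samples from $q$ ourselves.

Split $[N]$ into $B$ groups of $r$ elements. Choose one element of each group, uniformly and pairwise independently, and let $T$ be the set of chosen elements. Then $p(T),q(T)\ge1/(2r)$. Also choose random signs $\sigma$. Run the following three tests on fresh samples, and reject if any of them rejects.
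\begin{enumerate}
\item[(a)] Estimate $\langle\sigma,d\rangle$ from $O(r/\eps^2)$ samples. Reject if the estimate exceeds $\eps/(100\sqrt r)$ in absolute value.
\item[(b)] Estimate $p(T)-q(T)$ from $O(r/\eps^2)$ samples. Reject if the estimate exceeds $\eps/(16r)$ in absolute value.
\item[(c)] Draw $2000rm$ samples from each source, and store the first $m$ from each that land in $T$. If there are enough, apply Fact~\ref{fact:testers} to the conditional distributions $p_T$ and $q_T$.
\end{enumerate}

\noindent\textbf{Correctness:}
We have $\E[p(T)+q(T)]=2/r$, so $p(T)+q(T)\le2000/r$ except with probability $1/1000$. When this bound holds, a single sample in (b) has variance $O(1/r)$. By Chebyshev's inequality, with suitable constants, the error of each estimate is at most the threshold of its test, except with probability $1/1000$. By Markov's inequality, each source falls short in (c) with probability at most $1/1000$. The ordinary tester errs with probability at most $1/1000$. The total probability of these failures is below $1/100$. If $d=0$ and no failure occurs, we accept.

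Now let $\|d\|_1\ge\eps$. Suppose first that $\|d\|_2^2\ge\eps^2/(100r)$. By \eqref{eq:signs} and the Paley--Zygmund inequality, with probability at least $1/12$,
\[
|\langle\sigma,d\rangle|\ge\|d\|_2/\sqrt2>2\eps/(100\sqrt r).
\]
Hence (a) rejects with probability at least $1/12-1/100\ge1/15$.

Suppose instead that $\|d\|_2^2<\eps^2/(100r)$, and let $W=\sum_{y\in T}|d_y|$. Its mean is at least $\eps/r$, and its variance is at most $\|d\|_2^2/r<\eps^2/(100r^2)$. So $W\ge\eps/(2r)$ with probability at least $0.96$. Assume this, and assume that no failure occurs. If $|p(T)-q(T)|>\eps/(8r)$, then (b) rejects. Otherwise the inequality
\[
W\le p(T)\,\|p_T-q_T\|_1+|p(T)-q(T)|
\]
gives $\|p_T-q_T\|_1\ge3\eps/16000$. Then $\TV(p_T,q_T)\ge\alpha$, and (c) rejects. So the procedure is a weak tester.

\medskip\noindent\textbf{Memory consumption:}
An element of $T$ is identified by the number of its group. We therefore store two multisets of at most $m$ elements of $[B]$, two seeds and a constant number of counters. The seeds and counters take $O(\log(n/\eps))$ bits.
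\end{proof}

\subsection{Choosing the Size of the Subset}\label{sec:choose}

Let $t\ge\sqrt n/\eps^2$, and let $B\ge1$ be the smallest power of two that is at least $1/(\lambda^2\eps^4)$. The condition on $t$ says that $1/(\lambda^2\eps^4)\le n$, so $B\le N$.

For identity testing, $m=O(\sqrt B/\eps^2)$, and the number of samples is $O(n/(\eps^2\sqrt B))=O(t)$. If $B=1$, the memory is $O(\log(n/\eps))$. Otherwise $B\le2/(\lambda^2\eps^4)$ and $m=O(1/(\lambda\eps^4))$. The binomial coefficient increases with $B$ and $m$, so we may substitute these bounds in \eqref{eq:multiset}. The first expression there is $O(\Fid(\lambda)/\eps^4)$ when $\lambda\le1$, and the second is $O(\Fid(\lambda)/\eps^4)$ when $\lambda\ge1$. This proves Part 1 of Theorem~\ref{thm:upper}.

For closeness with $\lambda\ge1$ we have $B\eps^4\le2$, and therefore
\[
B^{2/3}/\eps^{4/3}=(B\eps^4)^{1/6}\sqrt B/\eps^2=O(\sqrt B/\eps^2).
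\]
The same calculation gives $O(t)$ samples and memory $O(\Fcl(\lambda)/\eps^4+\log(n/\eps))$.

\subsection{Closeness with Fewer Samples than Elements}\label{sec:finger}

It remains to treat closeness when $n^{2/3}/\eps^{4/3}\le t<n$. Let $g=\lceil n/t\rceil\le2/\lambda$, and split $[n]$ into at most $t$ groups of at most $g$ elements. Choose random signs $\sigma$. Replace each sample $y$ by its \emph{fingerprint}, which consists of the number of its group and the sign $\sigma(y)$. The fingerprints lie in a domain of size $n'=2t$. If $p=q$, the two fingerprint distributions are equal.

\begin{claim}
If $\TV(p,q)\ge\eps$, then with probability at least $1/12$ the fingerprint distributions are at distance at least $\eps'=\eps/(4\sqrt g)$.
\end{claim}

\begin{proof}
Let $d_G$ be the restriction of $p-q$ to a group $G$. The $\ell_1$ distance between the fingerprint distributions is at least $W=\sum_G|\langle\sigma,d_G\rangle|$. Put $w=\sum_G\|d_G\|_2\ge2\eps/\sqrt g$. By \eqref{eq:signs} and H\"older's inequality, $\E W\ge w/\sqrt3$. By Minkowski's inequality, $\E W^2\le w^2$. The Paley--Zygmund inequality now gives $W\ge w/(2\sqrt3)\ge2\eps'$ with probability at least $1/12$.
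\end{proof}

Apply the closeness tester of Section~\ref{sec:choose}, with error $1/100$, to the fingerprints. Use the parameters $n'$, $\eps'$ and $t'=\max\{n',\lceil\sqrt{n'}/\eps'^2\rceil\}$. Since $t^{3/2}\ge n/\eps^2$,
\[
\sqrt{n'}/\eps'^2=O\big(n/(\eps^2\sqrt t)\big)=O(t).
\]
So $t'=O(t)$ and $1\le t'/n'=O(1)$. The memory is
\[
O\big(\eps'^{-4}+\log(n/\eps)\big)=O\big(1/(\lambda^2\eps^4)+\log(n/\eps)\big).
\]
By the claim, this is a weak tester for the original problem. Theorem~\ref{thm:upper} follows.

\section{A Tight Space Lower Bound}

We first bound how much a small memory can know about the histogram of a random stream. We then apply this to uniformity in Section~\ref{sec:unif}, and treat closeness in Section~\ref{sec:close}.

Let $X_1,X_2,\dots$ be independent and identically distributed, with finitely many values. Each $X_s$ determines an index $i_s\in[k]$ and a number $\xi_s$, and we assume that
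\[
i_s\text{ is uniform},\qquad|\xi_s|\le1,\qquad\E[\xi_s\mid i_s]=0 .
\]
Let $v_s\in\mathbb R^k$ have $\xi_s$ in coordinate $i_s$ and zeros elsewhere. For an interval $J$ of times, write $V_J=\sum_{s\in J}v_s$ and $X_J=(X_s)_{s\in J}$.

An \emph{$S$-bit machine} has at most $2^S$ states. Its initial state $M_0$ is fixed, and its state $M_s$ is a function of $s$, $M_{s-1}$ and $X_s$. The information between a state and any other random variable is at most $S$. We call $\E[V_{(0,t]}\mid M_t]$ the \emph{prediction} of the machine.

\begin{theorem}\label{thm:predict}
For every $S$-bit machine and every $t\ge1$, with $\lambda=t/k$,
\[
\E\big\|\E[V_{(0,t]}\mid M_t]\big\|_2^2
=O\Big(S\cdot\frac{\max\{1,\lambda\}}{\log(2+\lambda+1/\lambda)}\Big).
\]
The same bound, with the same $\lambda$, holds at every time $s\le t$.
\end{theorem}

The last sentence follows from the first, applied to the machine that ignores the samples after time $s$. For $\lambda>0$ define
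\[
R=\max\{1,\lambda\},\qquad
\nu=\begin{cases}1/\ln(e/\lambda)&\text{if }\lambda\le1,\\ \lambda&\text{if }\lambda\ge1.\end{cases}
\]
We begin by bounding the prediction as if all its entries lay in $[-R,R]$, and then remove this assumption.

\subsection{Proof for Bounded Predictions}

The following standard inequality is the encoding step. A decoder who knows the state can tilt the distribution of the stream towards the prediction, and so describe the stream more briefly. The saving cannot exceed the information in the state.

\begin{lemma}\label{lem:encode}
Let $Y\in\mathbb R^k$ be a function of a finite random variable $X$. Suppose that $\ln\E e^{\langle\theta,Y\rangle}\le\sum_i\Lambda(\theta_i)$ for all $\theta\in\mathbb R^k$. Let $M$ be any finite random variable, and let $a=\E[Y\mid M]$. Then for every vector $\theta$ determined by $M$,
\[
\E\sum_i\big(\theta_ia_i-\Lambda(\theta_i)\big)\le I(X;M).
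\]
\end{lemma}

\begin{proof}
Fix a value $\mu$ of $M$, and with it $a$ and $\theta$. Let $P$ be the law of $X$ and $P_\mu$ its law given $M=\mu$. Let $P^\theta$ be the law proportional to $e^{\langle\theta,Y\rangle}P$. Then
\[
0\le\KL(P_\mu\|P^\theta)=\KL(P_\mu\|P)-\langle\theta,a\rangle+\ln\E_Pe^{\langle\theta,Y\rangle}.
\]
Averaging over $\mu$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:bounded}
If the $Y_i$ are independent, have mean zero and satisfy $|Y_i|\le y$, then $\E\|\E[Y\mid M]\|_2^2\le2y^2I(X;M)$.
\end{corollary}

\begin{proof}
By Hoeffding's lemma we may take $\Lambda(\theta)=y^2\theta^2/2$. Choose $\theta=a/y^2$.
\end{proof}

\begin{lemma}\label{lem:clipped}
Let $J$ be an interval of at most $\lambda k$ times, let $M$ be any finite random variable, and let $a=\E[V_J\mid M]$. Then
\[
\E\sum_i\min\{a_i^2,R^2\}\le4\nu\,I(X_J;M).
\]
\end{lemma}

\begin{proof}
Given $i_s$, the variable $\xi_s$ has mean zero and lies in $[-1,1]$. Hence
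\[
\E e^{\langle\theta,v_s\rangle}\le\frac1k\sum_i\cosh\theta_i\le\exp\Big(\frac1k\sum_i(\cosh\theta_i-1)\Big).
\]
So Lemma~\ref{lem:encode} applies to $V_J$ with $\Lambda(\theta)=\lambda(\cosh\theta-1)$. Note that $\Lambda(\theta)\le\frac12\lambda\theta^2e^{|\theta|}$.

We have $\lambda e^{R/(2\nu)}\le2\nu$. For $\lambda\ge1$ this says that $e^{1/2}\le2$. For $\lambda\le1$ it says that $\ell e^{1-\ell/2}\le2$, where $\ell=\ln(e/\lambda)$; the left side is largest at $\ell=2$, where it equals $2$.

Let $\bar a_i$ be the point of $[-R,R]$ nearest to $a_i$, and put $\theta_i=\bar a_i/(2\nu)$. Then $\Lambda(\theta_i)\le\nu\theta_i^2=\bar a_i^2/(4\nu)$, while $\theta_ia_i\ge\bar a_i^2/(2\nu)$. Thus the $i$th term in Lemma~\ref{lem:encode} is at least $\bar a_i^2/(4\nu)$.
\end{proof}

\subsection{Removing the Boundedness Assumption}

An arbitrary $S$-bit summary of the stream can have large entries in its prediction, since it can point at the indices that happened to occur most often. A machine is more limited. An entry can grow large only if its index arrives again while it is being remembered, and few indices are remembered at any time.

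\begin{lemma}\label{lem:unclipped}
Let $b\ge1$ be an integer, and define $R$ and $\nu$ from $\lambda=b/k$. Let $M$ be the state of an $S$-bit machine at some fixed time that is at least $b$. Then
\[
\E\big\|\E[V_{(0,b]}\mid M]\big\|_2^2\le32\nu\,I(X_{(0,b]};M)+\frac{8\lambda\nu}{R^2}\,S .
\]
\end{lemma}

\begin{proof}
Let $f(x)=\max\{0,|x|-2R\}^2$. This function is convex, and its derivative is $2$-Lipschitz. For $0\le s\le b$ put
\[
a_s=\E[V_{(0,s]}\mid M_s],\qquad\Phi_s=\E\sum_if(a_{s,i}).
\]
The sample $X_s$ is independent of the past, so $\E[V_{(0,s]}\mid M_{s-1},X_s]=a_{s-1}+v_s$. The state $M_s$ is a function of $M_{s-1}$ and $X_s$, so $a_s=\E[a_{s-1}+v_s\mid M_s]$. By Jensen's inequality,
\[
\Phi_s\le\E\sum_if(a_{s-1,i}+v_{s,i}).
\]

Adding $v_s$ changes only coordinate $i_s$. Condition on $M_{s-1}$ and on $i_s=i$, and write $x=a_{s-1,i}$. If $|x|\le R$, then $f(x+\xi_s)=f(x)=0$, because $R\ge1$. Otherwise we use $f(x+\xi_s)\le f(x)+f'(x)\xi_s+1$, where the middle term has mean zero. It follows from Lemma~\ref{lem:clipped} that
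\[
\Phi_s-\Phi_{s-1}\le\frac1k\,\E\big|\{i:|a_{s-1,i}|>R\}\big|\le\frac{4\nu S}{kR^2}.
\]
Since $\Phi_0=0$, summing over the $b$ steps gives $\Phi_b\le4\lambda\nu S/R^2$.

Now let $a=\E[V_{(0,b]}\mid M]$. The state $M$ depends on the first $b$ samples only through $M_b$, so $a=\E[a_b\mid M]$. Another use of Jensen's inequality gives $\E\sum_if(a_i)\le\Phi_b$. Finally,
\[
x^2\le2f(x)+8\min\{x^2,R^2\}
\]
for every real $x$. Apply this to each $a_i$, and bound the second term by Lemma~\ref{lem:clipped}.
\end{proof}

For $\lambda\le1$ the lemma gives the bound $40S/\ln(e/\lambda)$, and for $1\le\lambda\le2$ it gives $O(S)$. This proves Theorem~\ref{thm:predict} for $\lambda\le2$.

\subsection{Averaging over Generations}

Let $\lambda=t/k\ge2$. Lemma~\ref{lem:unclipped} gives $O(\lambda S)$, and we need to save a factor of $\log\lambda$. We show that a good prediction at time $t$ requires the machine to know about the samples of every age, during much of the run.

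Extend the samples to all integer times, and let the machine ignore those outside $[1,t]$. Thus $M_s=M_0$ for $s\le0$, and $M_s=M_t$ for $s\ge t$. For a time $\tau$ and a power of two $b$, define the \emph{generation of age $b$} and its \emph{cost} by
\[
G(\tau,b)=(\tau-2b,\ \tau-b],\qquad
c(\tau,b)=I\big(X_{G(\tau,b)};M_\tau\mid M_{\tau-2b}\big).
\]

\begin{claim}\label{clm:cost}
For every $\tau$ we have $\sum_bc(\tau,b)\le S$.
\end{claim}

\begin{proof}
The samples in $G=G(\tau,b)$ are independent of the earlier samples $X_{\le\tau-2b}$, which determine $M_{\tau-2b}$. Therefore
\[
c(\tau,b)=I(X_G;M_\tau,M_{\tau-2b})\le I(X_G;M_\tau,X_{\le\tau-2b})=I(X_G;M_\tau\mid X_{\le\tau-2b}).
\]
For fixed $\tau$ the generations are disjoint intervals. By the chain rule, the right sides sum to at most $I(X_{\le\tau};M_\tau)\le S$.
\end{proof}

\begin{claim}\label{clm:scale}
Let $a=\E[V_{(0,t]}\mid M_t]$. For every power of two $b$ with $k\le b\le t$,
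\[
\E\|a\|_2^2\le\frac{64}k\sum_{\tau=1}^{3t}c(\tau,b)+\frac{48tS}b .
\]
\end{claim}

\begin{proof}
Throughout, $\tau$ ranges over $[1,3t]$. For each residue $j$ modulo $2b$, let $U_j=\sum_{\tau\equiv j}V_{G(\tau,b)}$. Every time in $[1,t]$ lies in exactly $b$ of the generations $G(\tau,b)$. For times $s$ outside $[1,t]$ we have $\E[v_s\mid M_t]=0$. Hence $a=\frac1b\sum_j\E[U_j\mid M_t]$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:residues}
\E\|a\|_2^2\le\frac2b\sum_j\E\big\|\E[U_j\mid M_t]\big\|_2^2 .
\end{equation}

Fix $j$, and let $Z$ be the list of states at all integer times congruent to $j$. This list includes $M_t$, since the state is constant from time $t$ on. Fixing $Z$ places a separate condition on each segment of samples between two consecutive such times. So for $\tau\equiv j$,
\[
\E[V_{G(\tau,b)}\mid Z]=\E[V_{G(\tau,b)}\mid M_{\tau-2b},M_\tau]=:u_\tau .
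\]
Given the states in $Z$ up to time $\tau-2b$, the vector $V_{G(\tau,b)}$ has mean zero, and hence so does $u_\tau$. The vectors $u_\tau$ with $\tau\equiv j$ are therefore martingale differences, and
\[
\E\big\|\E[U_j\mid M_t]\big\|_2^2\le\E\big\|\E[U_j\mid Z]\big\|_2^2=\sum_{\tau\equiv j}\E\|u_\tau\|_2^2 .
\]

Condition on $M_{\tau-2b}$, and apply Lemma~\ref{lem:unclipped} to the machine started from that state. Since $b\ge k$, we have $R=\nu=b/k$ there. Averaging over the starting state gives
\[
\E\|u_\tau\|_2^2\le32\,\frac bk\,c(\tau,b)+8S .
\]
Substituting in \eqref{eq:residues} proves the claim.
\end{proof}

There are at least $\lfloor\log\lambda\rfloor$ powers of two in $[k,t]$, and the sum of $t/b$ over them is at most $2\lambda$. Add up Claim~\ref{clm:scale} over these values of $b$, exchange the sums over $b$ and $\tau$, and apply Claim~\ref{clm:cost}. We get
\[
\lfloor\log\lambda\rfloor\cdot\E\|a\|_2^2\le\frac{64}k\cdot3tS+96\lambda S=288\lambda S .
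\]
This completes the proof of Theorem~\ref{thm:predict}.

\subsection{The Lower Bound for Uniformity}\label{sec:unif}

\begin{restatedA}
Every uniformity tester with $t$ samples has memory $\Omega(\Fid(t/n)/\eps^4)$.
\end{restatedA}

\begin{proof}
We may assume that $n=2k$ is even. Indeed, a tester for an odd $n$ gives one for $n-1$, with distance parameter at most $2\eps$: replace each sample by the element $n$ with probability $1/n$.

Identify the domain with $[k]\times\{\pm1\}$. Let $\gamma=8\eps\le1/2$, and for $\beta\in[-\gamma,\gamma]^k$ define
\[
p_\beta(i,z)=\frac{1+\beta_iz}{2k}.
\]
In world $0$ we set $\beta=0$. In world $1$ the $\beta_i$ are independent and uniform on $[-\gamma,\gamma]$. The distance of $p_\beta$ from uniform is $\frac1{2k}\sum_i|\beta_i|$. For $k\ge100$, Chebyshev's inequality shows that in world $1$ this is at least $\gamma/8=\eps$ with probability at least $0.98$.

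The acceptance probabilities in the two worlds thus differ by at least $0.3$. Fix the tester's random string so that this remains true. The tester is now an $S$-bit machine. Let $D_s$ be the divergence of the law of $M_s$ in world $1$ from its law in world $0$. Then $D_0=0$, and Pinsker's inequality gives $D_t\ge0.18$.

All expectations below are in world $1$. There, given $M_s$, the next sample equals $(i,z)$ with probability $(1+z\E[\beta_i\mid M_s])/(2k)$. In world $0$ it is uniform and independent of $M_s$. By data processing, the chain rule and the inequality $\KL\le\chi^2$,
\begin{equation}\label{eq:step}
D_{s+1}\le D_s+\frac1k\,\E\sum_i\E[\beta_i\mid M_s]^2 .
\end{equation}

For a sample $X_j=(i_j,z_j)$ put
\[
\xi_j=\frac{z_j}{2(1+\beta_{i_j}z_j)} .
\]
Given $\beta$, the samples are independent, $i_j$ is uniform, $|\xi_j|\le1$ and $\E[\xi_j\mid i_j,\beta]=0$. So Theorem~\ref{thm:predict} applies for each fixed $\beta$. Write $V=V_{(0,s]}$.

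\begin{claim}
For every $i$ we have $\E[\beta_i\mid M_s]=\E[(\gamma^2-\beta_i^2)V_i\mid M_s]$.
\end{claim}

\begin{proof}
Fix a state $\mu$, and let $H(\beta)=\Pr[M_s=\mu\mid\beta]$, which is a polynomial in $\beta$. The derivative of $\ln\prod_{j\le s}p_\beta(X_j)$ with respect to $\beta_i$ is $2V_i$. Hence $\partial_iH=2\E[V_i\mathbf 1_{M_s=\mu}\mid\beta]$. Integration by parts gives
\[
\int_{-\gamma}^{\gamma}\beta_iH\,d\beta_i=\int_{-\gamma}^{\gamma}\frac{\gamma^2-\beta_i^2}2\,\partial_iH\,d\beta_i .
\]
Averaging over the other coordinates, we get $\E[\beta_i\mathbf 1_{M_s=\mu}]=\E[(\gamma^2-\beta_i^2)V_i\mathbf 1_{M_s=\mu}]$.
\end{proof}

On the right side of the claim we may replace $V_i$ by $\E[V_i\mid M_s,\beta]$. Jensen's inequality and Theorem~\ref{thm:predict} then give, with $\lambda'=t/k$,
\[
\E\sum_i\E[\beta_i\mid M_s]^2\le\gamma^4\,\E\big\|\E[V\mid M_s,\beta]\big\|_2^2
=O\Big(\eps^4S\cdot\frac{\max\{1,\lambda'\}}{\log(2+\lambda'+1/\lambda')}\Big).
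\]
Summing \eqref{eq:step} over the $t$ steps yields $0.18\le D_t=O(\eps^4S/\Fid(\lambda'))$. Since $\lambda'=2t/n$, this is the required bound.
\end{proof}

\subsection{The Lower Bound for Closeness}\label{sec:close}

For $t<n$ we need a harder instance. We add heavy elements that carry no signal, with weights chosen so that an element seen once is about as likely to be heavy as light. When a remembered element returns, it is then almost always a heavy one. We let the samples arrive in continuous time, which makes different elements independent.

\begin{restatedB}
Every closeness tester with $t$ samples has memory $\Omega(\Fcl(t/n)/\eps^4)$.
\end{restatedB}

\begin{proof}
A tester can ignore samples, so we may assume that $t\ge100$. Let $k=\lfloor n/2\rfloor$ and $\rho=4t/k$. A closeness tester is also a uniformity tester, since uniform samples can be read off the random string. If $\rho>1/200$, the bound therefore follows from Part 1. So assume that $\rho\le1/200$. We must show that $S=\Omega(1/(\rho^2\eps^4))$.

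\medskip\noindent\textbf{The instance:}
Let $\gamma=202\eps\le1/2$. Independently, each $i\in[k]$ is \emph{heavy} with probability $\rho$ and \emph{light} otherwise. A heavy index has weight $w_i=1$ and bias $\beta_i=0$. A light index has weight $w_i=\rho$. Its bias is $0$ in world $0$, and is uniform in $\{\pm\gamma\}$ in world $1$. With $W=\sum_iw_i$, define distributions on $[k]\times\{\pm1\}$ by
\[
p(i,z)=\frac{w_i(1+\beta_iz)}{2W},\qquad q(i,z)=p(i,-z).
\]
A sample from $q$ is obtained by flipping the sign of a sample from $p$. So we may regard the tester as reading samples from $p$ only.

In world $0$ we have $p=q$. In world $1$, with probability at least $0.99$ there are at most $100\rho k\le k/2$ heavy indices. In that case $W\le101\rho k$, and
\[
\TV(p,q)=\frac1W\sum_iw_i|\beta_i|\ge\frac{\gamma\rho k/2}{101\rho k}=\eps .
\]

Given $w$ and $\beta$, let each pair $(i,z)$ arrive according to an independent Poisson process of rate $w_i(1+\beta_iz)/2$, during the time interval $[0,1]$. The successive arrivals are independent samples from $p$. We feed them to the tester, and stop the process after $t$ arrivals. The total rate is $W\ge4t$, so by Chebyshev's inequality there are $t$ arrivals with probability at least $0.99$.

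Consider the event that there are $t$ arrivals and the tester accepts. Its probabilities in the two worlds differ by at least $0.3$. Fix the random string so that this remains true. At time $\tau$, let $M$ be the tester's state, and let $N=(N_i)_{i\in[k]}$ count the arrivals of each index. The pair $(N,M)$ takes finitely many values. Let $P_\tau$ and $Q_\tau$ be its laws in worlds $1$ and $0$, and let $D(\tau)=\KL(P_\tau\|Q_\tau)$. Pinsker's inequality gives $D(1)\ge0.18$.

\medskip\noindent\textbf{The growth of the divergence:}
An arrival $e=(i,z)$ moves a value $x$ of $(N,M)$ to a value $e(x)$. Let $r^1_e(x)$ and $r^0_e(x)$ be the conditional expectations of $w_i(1+\beta_iz)/2$ given $(N,M)=x$ at time $\tau$, in the two worlds. Given $w$ and $\beta$, the pair $(N,M)$ is a Markov chain. Averaging its forward equation shows that $P_\tau$ and $Q_\tau$ satisfy the forward equations with rates $r^1$ and $r^0$. Values with $\sum_iN_i=t$ have no outgoing transitions, and are left out of the sums over $x$ in the next claim.

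\begin{claim}\label{clm:growth}
For $\tau>0$,
\[
D'(\tau)\le\sum_{x,e}P_\tau(x)\,\frac{(r^1_e(x)-r^0_e(x))^2}{r^0_e(x)} .
\]
\end{claim}

\begin{proof}
For $\tau>0$ the two laws have the same fixed support. Let $L=P_\tau/Q_\tau$, and write $\zeta=L(e(x))/L(x)$. We have $D'=\sum P'_\tau\ln L-\sum Q'_\tau L$, and the forward equations turn this into
\[
D'(\tau)=\sum_{x,e}P_\tau(x)\big(r^1_e(x)\ln\zeta-r^0_e(x)(\zeta-1)\big).
\]
The bracket is largest at $\zeta=r^1_e/r^0_e$. There the inequality $\ln\zeta\le\zeta-1$ bounds it by $(r^1_e-r^0_e)^2/r^0_e$.
\end{proof}

\noindent\textbf{The rates:}
Fix $\tau\le1$ and a vector $N$ with $\sum_iN_i<t$. Consider an index $i$ that has arrived $j=N_i$ times, with signs $z_1,\dots,z_j$. In world $0$, given the entire history, the odds that $i$ is light are
\[
\omega=\frac{(1-\rho)\rho^je^{-\rho\tau}}{\rho e^{-\tau}}\le e\rho^{j-1}.
\]
These odds depend only on $j$ and $\tau$. Hence
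\[
r^0_{(i,z)}=\frac12\cdot\frac{1+\rho\omega}{1+\omega}\le\frac12,
\]
whatever the value of $M$.

Put $z_{j+1}=z$, and for $h\le j+1$ let
\[
\ell_h=\frac12\prod_{l\le h}(1+\gamma z_l)+\frac12\prod_{l\le h}(1-\gamma z_l).
\]
In world $1$, given the entire history, the odds that $i$ is light are $\omega\ell_j$. The expected rate of $(i,z)$ is
\[
\frac12\cdot\frac{1+\rho\omega\ell_{j+1}}{1+\omega\ell_j}=:r^0_{(i,z)}\,(1+Y_{i,z}).
\]
Taking the conditional expectation given $N$ and $M$, we get
\begin{equation}\label{eq:rates}
r^1_{(i,z)}=r^0_{(i,z)}\big(1+\E[Y_{i,z}\mid N,M]\big).
\end{equation}

\begin{claim}\label{clm:Y}
Fix $z$. In world $1$, given $N$, the variables $Y_{1,z},\dots,Y_{k,z}$ are independent, have mean zero, and satisfy $|Y_{i,z}|\le44\rho\gamma^2$.
\end{claim}

\begin{proof}
The process has not yet been stopped, and different indices have independent parameters and independent arrivals. They remain independent given their counts. Given $N$, the variable $Y_{i,z}$ depends only on the signs of index $i$. This proves independence.

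The pair $(w,N)$ has the same law in both worlds, and given this pair $\beta_i$ has mean zero. So the expected rate of $(i,z)$ given $N$ is the same in both worlds. This says that $\E[Y_{i,z}\mid N]=0$.

Only the terms of even degree in $\gamma$ survive in $\ell_h$. Hence $\ell_0=\ell_1=1$ and $|\ell_h-1|\le2^h\gamma^2$. If $j=0$, then $Y_{i,z}=0$. For $j\ge1$, write $1+Y_{i,z}=A_1/A_2$, where
\[
A_1=\frac{1+\rho\omega\ell_{j+1}}{1+\rho\omega},\qquad A_2=\frac{1+\omega\ell_j}{1+\omega}.
\]
Since $2\rho\le1$, we have $|A_1-1|\le e\rho^j2^{j+1}\gamma^2\le11\rho\gamma^2$. If $j=1$, then $A_2=1$. If $j\ge2$, then $|A_2-1|\le e\rho^{j-1}2^j\gamma^2\le11\rho\gamma^2$. As $11\rho\gamma^2\le1/2$, it follows that $|A_1/A_2-1|\le44\rho\gamma^2$.
\end{proof}

Put $y=44\rho\gamma^2$. Given $N$, the state $M$ takes at most $2^S$ values. So Corollary~\ref{cor:bounded} and Claim~\ref{clm:Y} give, for each $z$,
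\[
\E\Big[\sum_i\E[Y_{i,z}\mid N,M]^2\ \Big|\ N\Big]\le2y^2S .
\]
Combine this with Claim~\ref{clm:growth}, equation \eqref{eq:rates} and the bound $r^0\le1/2$, and sum over the two signs. The result is $D'(\tau)\le2y^2S$.

As $\tau\to0$, both laws concentrate on the initial value. Their ratio is at most $(1+\gamma)^t$, so $D(\tau)\to0$. Therefore
\[
0.18\le D(1)\le2y^2S=O(\rho^2\eps^4S).
\]
This gives $S=\Omega(n^2/(t^2\eps^4))$, and completes the proof of Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
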